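\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\cay}{Cay}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\DCI}{DCI}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}

\title[Cayley representations over elementary abelian groups]{Cayley representations over elementary abelian groups can be found in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $\eps>0$, a digraph with $n$ vertices has at most $\exp(O(n^{\eps}))$ non-equivalent Cayley representations over an elementary abelian group, and that all of them can be found in time $\exp(O(n^{\eps}))$. So recognizing Cayley graphs over elementary abelian groups is not NP-hard unless the exponential time hypothesis fails. The same holds for abelian $p$-groups of exponent at most $p^e$, where $e$ is fixed and $p$ is arbitrary.
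\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written additively. For $S\subseteq G$, the digraph $\cay(G,S)$ has vertex set $G$ and arcs $(x,x+s)$, $s\in S$. An isomorphism from a digraph $\Gamma$ onto some $\cay(G,S)$ is a \emph{Cayley representation} of $\Gamma$ over $G$. Two representations are \emph{equivalent} if an automorphism of $G$ takes one connection set to the other. We write $b_G(\Gamma)$ for the number of equivalence classes. By~\cite{Ba77}, this is also the number of conjugacy classes of regular subgroups of $\aut(\Gamma)$ isomorphic to $G$.

The groups with $b_G(\Gamma)\leq 1$ for all $\Gamma$ are the \emph{$\DCI$-groups}, whose classification was asked for by Babai and Frankl~\cite{BF}. Elementary abelian groups are the central case. They are $\DCI$-groups in rank at most~$5$ (see~\cite{FK}), but not in large rank~\cite{Now,Mu,So}. It is then natural to ask how large $b_G(\Gamma)$ can be.

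The algorithmic form of this question is the \emph{Cayley representation problem}: given $G$ and $\Gamma$, find one representation from each class~\cite{NP}. It is one of the motivations for the study of $\DCI$-groups in~\cite{Ry4}, and it contains the \emph{recognition problem}, which asks whether $b_G(\Gamma)>0$. Polynomial-time algorithms are known for cyclic groups~\cite{EP}, for abelian groups of order $4p$~\cite{NP}, and for $C_p\times C_{p^k}$ with $p\in\{2,3\}$~\cite{Ry}. All these groups have rank at most~$2$. For groups of unbounded rank we know of no published method that is essentially faster than testing all $2^{|G|}$ connection sets. Whether the recognition of abelian Cayley graphs is NP-hard was raised again recently in~\cite{FB}.

Our main result applies to all elementary abelian groups, with no restriction on the prime or on the rank.

\begin{theo}\label{main}
For every integer $e\geq 1$ and every $\eps>0$ there is a constant $c$ with the following property. Let $p$ be a prime, $G$ an abelian group of order $n$ whose exponent divides $p^e$, and $\Gamma$ a digraph with $n$ vertices. Then

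$(1)$ $b_G(\Gamma)\leq\exp(cn^{\eps})$;

$(2)$ a full set of non-equivalent Cayley representations of $\Gamma$ over $G$ can be found deterministically in time $\exp(cn^{\eps})$.
\end{theo}

A polynomial-time reduction from 3-SAT with $N$ variables produces digraphs with $O(N^a)$ vertices for some $a$. Taking $\eps=1/(2a)$, we obtain the following.

\begin{corl}
Unless the exponential time hypothesis~\cite{IP} fails, the recognition of Cayley graphs and digraphs over elementary abelian groups is not NP-hard.
\end{corl}

The bounds in Theorem~\ref{main} cannot be made polynomial. Here is an example in the spirit of~\cite{Mu,So,WY}, for which we claim no novelty. Let $G=\FF_2^l\times\FF_2^l$, let $P$ be a multilinear cubic form in $l$ variables, and put $S_P=\{(t,w):t\cdot w+P(t)=1\}$. Checking on monomials gives $t\cdot(\nabla P(x+t)+\nabla P(x))=P(t)$. So $(x,y)\mapsto(x,y+\nabla P(x))$ is an isomorphism from $\cay(G,S_0)$ to $\cay(G,S_P)$, and $b_G(\cay(G,S_0))\geq 2^{\binom l3-4l^2}$.

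It is also essential that we deal with automorphism groups of digraphs. There are permutation groups of degree $p^3$ with at least $p^{p-2}$ non-conjugate regular elementary abelian subgroups~\cite{EMP}. We derive Theorem~\ref{main} from the following property of $2$-closed groups.

\begin{theo}\label{helly}
Let $e,\eps,p,G,n$ be as in Theorem~\ref{main}. Suppose that $K_1,\ldots,K_r$ are $2$-closed groups which contain the translations of $G$ and lie in one $p$-subgroup of $\sym(G)$. Then $K_1\cap\dots\cap K_r$ is the intersection of at most $cn^{\eps}$ of these groups, where $c$ depends only on $e$ and $\eps$.
\end{theo}

To prove Theorem~\ref{helly}, we take a large irredundant family and simplify it step by step, losing few members each time, until its defining conditions become linear. The linear case is settled by a tensor power argument. The last simplification relies on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao~\cite{GGMT}. The resulting constants are very large. We do not treat arbitrary abelian groups, and we do not know whether a quasipolynomial bound holds for elementary abelian groups.

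The paper is organized as follows. Section~2 collects facts on $p$-groups containing the translations. Section~3 introduces independent systems and the operations on them. The linear case is treated in Section~4. Sections~5 and~6 deal with the center of a stable system and with systems of small width. Theorem~\ref{helly} is proved in Section~7, and Theorem~\ref{main} in Section~8.

\medskip

{\bf Notation.}

We identify $G$ with its group of translations.

For an abelian $p$-group $A$ we put $\ell(A)=\log_p|A|$.

For $X\subseteq G$ we put $\rad(X)=\{g\in G:X+g=X\}$.

The set of all sums of $r$ elements of $X$, repetitions allowed, is written $rX$.

If $f$ is a function from $G$ to an abelian group, then $\Delta_tf(x)=f(x+t)-f(x)$.

The stabilizer of $0$ in $H\leq\sym(G)$ is written $H_0$.

\section{$p$-overgroups}

In Sections~2--7 we have $n=p^m$, and $G$ is an abelian $p$-group of order \emph{at most} $n$. So chains of subgroups of $G$ have at most $m$ steps, and $G$ has at most $n^m$ subgroups.

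A \emph{$p$-overgroup} of $G$ is a $p$-group $H$ with $G\leq H\leq\sym(G)$. Its \emph{basic sets} are the orbits of $H_0$. A permutation $F$ \emph{preserves} $X\subseteq G$ if $F(x+X)=F(x)+X$ for all $x$, that is, if $F\in\aut(\cay(G,X))$. The sets preserved by $H$ are the unions of basic sets. The group $H$ is \emph{$2$-closed} if it contains every permutation preserving all its basic sets.

A subgroup $A\leq G$ preserved by $H$ is an \emph{$H$-subgroup}. In this case $H$ induces a $p$-overgroup of $G/A$, whose basic sets are the images of those of $H$. The center $Z(H)$ lies in $G$ and consists of the fixed points of $H_0$. An element of $G$ is \emph{central modulo $A$} if its image lies in the center of the group induced on $G/A$.

\begin{lemm}\label{basic}
Let $H$ be a $p$-overgroup of $G$.

$(1)$ If $H$ preserves $X$, then $\langle X\rangle$ and $\rad(X)$ are $H$-subgroups. Sums and intersections of $H$-subgroups are $H$-subgroups.

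$(2)$ If $T<Y$ are $H$-subgroups, then some $h\in Y\setminus T$ is central modulo $T$.

$(3)$ Let $X$ be a basic set. If $t\in Z(H)$, then $X+t$ equals $X$ or is disjoint from $X$. If $f:G\to Z(H)$ and $x\mapsto x+f(x)$ is a permutation preserving $X$, then $\Delta_\delta f$ takes values in $\rad(X)$ for all $\delta\in X$.
\end{lemm}

\begin{proof}
The cosets of $\langle X\rangle$ are the components of $\cay(G,X)$, and the cosets of $\rad(X)$ are the classes of vertices with equal out-neighborhoods. The rest of~(1) is immediate. For~(2), the $p$-group $H_0$ fixes the zero of $Y/T$, so it fixes another point of $Y/T$. For~(3), the set $X+t$ is an orbit of $H_0$. Moreover, $\delta+\Delta_\delta f(x)$ lies in both $X$ and $X+\Delta_\delta f(x)$.
\end{proof}

\begin{lemm}\label{twins}
Let $G$ have exponent at most $q$, let $X$ be a basic set of a $p$-overgroup $H$, and let $a\notin\rad(X)$. Then $|X\setminus(X+a)|\geq|X|/(qm)$.
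\end{lemm}

\begin{proof}
The function $d(g)=|X\setminus(X+g)|$ is subadditive and constant on basic sets. Let $R=\rad(X)$ and let $Y$ be the basic set containing $a$. By Lemma~\ref{basic}(2) applied to $R<\langle Y\rangle+R$, some $h\in\langle Y\rangle\setminus R$ is central modulo $R$. Lemma~\ref{basic}(3) in $G/R$ gives $d(h)=|X|$. Since $h$ is a sum of at most $qm$ elements of $Y$, we have $|X|\leq qm\,d(a)$.
\end{proof}

The next lemma follows by choosing points greedily.

\begin{lemm}\label{hit}
If $k$ subsets of a finite set each have density at least $\theta$, then some set of at most $\theta^{-1}\ln k+1$ points meets all of them.
\end{lemm}

\begin{lemm}\cite[Theorem~1.1]{GGMT}\label{pfr}
For every $q$ there is a constant $C$ with the following property. Let $Y$ be a finite nonempty subset of an abelian group of exponent dividing $q$, and let $|Y+Y|\leq K|Y|$. Then $Y$ is covered by at most $(2K)^C$ cosets of a subgroup of order at most $|Y|$.
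\end{lemm}

\section{Independent systems}

An \emph{independent system}, or simply a \emph{system}, over $G$ is a family $(F_j,X_j)_{j\in J}$ with $F_j\in\sym(G)$ and $X_j\subseteq G$ such that:

$(1)$ $H=\langle G,F_j:j\in J\rangle$ is a $p$-group;

$(2)$ $X_j$ is a basic set of $H^j=\langle G,F_i:i\neq j\rangle$, and $F_j$ does not preserve $X_j$.

\noindent We call $|J|$, $H$, and $Z(H)$ the \emph{size}, the \emph{group}, and the \emph{center} of the system. We put $R_j=\rad(X_j)$.

Suppose that~(1) holds and that $Y_j$ are sets such that $F_i$ preserves $Y_j$ exactly when $i\neq j$. Then $Y_j$ contains a basic set of $H^j$ not preserved by $F_j$, and we obtain a system. We make this replacement without further comment.

A \emph{reduction} is a system $(F'_j,X'_j)_{j\in J'}$ over $G$ with $J'\subseteq J$ and $X'_j\subseteq X_j$, whose group lies in $H$. Its \emph{cost} is $|J\setminus J'|$. An index $j\in J'$ is \emph{unchanged} if $X'_j=X_j$. The simplest reduction \emph{drops} a set $I$ of indices and keeps the other $F_j$. The new group then preserves $X_i$ for every $i\in I$.

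For $F\in H$ and $h\in G$, let $[F,h]\in H$ be the map $x\mapsto F^{-1}(F(x)+h)-h$. If $h$ is central modulo an $H$-subgroup $T$, then $[F,h]$ has the form $x\mapsto x+f(x)$ with $f:G\to T$.

\begin{lemm}\label{index}
$(1)$ If $G\leq Q\leq H$ and $[H:Q]\leq p^k$, then there is a reduction of cost at most $k$ whose group lies in $Q$.

$(2)$ Let $A$ be an $H$-subgroup and $h\in G$. If the maps $[F,h]$, $F\in H$, induce at most $p^k$ permutations of $G/A$, then there is a reduction of cost at most $k$ for which $h$ is central modulo $A$.
\end{lemm}

\begin{proof}
Let $H$ act on the cosets of $Q$, and let $\omega$ be the trivial coset. Start with $I=\varnothing$. While the orbit of $\omega$ under $H_I=\langle G,F_i:i\in I\rangle$ is proper, add to $I$ an index $i$ such that $F_i$ does not stabilize this orbit. Orbit sizes are powers of $p$, so we stop with $|I|\leq k$. For $j\notin I$ choose $E_j\in H_I$ with $F'_j=E_jF_j\in Q$. Since $E_j$ preserves all $X_i$ with $i\notin I$, the $F'_j$ give the required reduction. For~(2), take for $Q$ the preimage of the centralizer of $h$ in the group induced on $G/A$.
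\end{proof}

For a nonempty $J_1\subseteq J$ put
$$L(J_1)=\langle X_j:j\in J_1\rangle\quad\text{and}\quad R(J_1)=\bigcap_{j\in J_1}R_j.$$
Write $L=L(J_1)$ and $R=R(J_1)$. Choose $I\subseteq J_1$ with $|I|\leq 2m$, $L(I)=L$, and $R(I)=R$. The group $\langle G,F_j:j\in J_1\setminus I\rangle$ preserves $L$ and $R$ by Lemma~\ref{basic}(1). For $j\in J_1\setminus I$ choose $x_j$ with $F_j(x_j+X_j)\neq F_j(x_j)+X_j$. The map $y\mapsto F_j(x_j+y)-F_j(x_j)$ induces a permutation of $L/R$, which preserves $X_i/R$, $i\in J_1\setminus I$, exactly when $i\neq j$. This gives a system over $L/R$ of size at least $|J_1|-2m$. We call it the \emph{section} defined by $J_1$.

A system has \emph{width at most $w$} if there is an $H$-subgroup $A$ such that $H$ acts on $G/A$ by translations, and the setwise stabilizer of $A$ in $H$ induces on $A$ a group of order at most $p^w$. Clearly, reductions inherit this property. So do sections, with the subgroup $A'=((A\cap L)+R)/R$. Indeed, take an element of $H$ that induces a permutation of $L/R$ stabilizing $A'$. After composition with a translation from $R$ it stabilizes $A$, and its restriction to $A$ then determines its action on $A'$.

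Let $0<\eta<1$. A system is \emph{$\eta$-stable} if the following hold:

(S1) $|J|\geq n^{\eta}/2$;

(S2) $[G:L(J_1)]\cdot|R(J_1)|\leq(|J|/|J_1|)^{1/\eta}$ for every nonempty $J_1\subseteq J$;

(S3) every reduction of cost at most $n^{\eta/2}$ has the same center, and all but at most $|J|/\log n$ of its indices are unchanged.

\noindent By (S2), a subgroup of index $\mu$ contains at most $\mu^{-\eta}|J|$ of the sets $X_j$, and a subgroup of order $\mu$ lies in at most $\mu^{-\eta}|J|$ of the groups $R_j$.

\begin{lemm}\label{stab}
Let $n$ be large in terms of $\eta$. Every system of size at least $n^{2\eta}$ can be turned into an $\eta$-stable one by reductions and sections.
\end{lemm}

\begin{proof}
First drop indices so that the size is $\lceil n^{2\eta}\rceil$. If (S2) fails for $J_1$, pass to the section defined by $J_1$. Its underlying group $G'$ is smaller than $G$, and its size is at least $|J|(|G'|/|G|)^{\eta}-2m$. If (S3) fails, pass to a reduction that violates it. Repeat as long as possible.

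There are at most $m$ steps of the first kind. Between two of them the center grows at most $m$ times. The integer $\sum_j\log_p|X_j|\leq m|J|$ does not increase under reductions. A reduction changing more than $|J|/\log n$ sets multiplies it by at most $1-1/(m\log n)$. Hence the process stops after $O(\log^4n)$ steps. The size is always at least $n^{2\eta}n^{-\eta}-O(n^{\eta/2}\log^4n)$, which gives (S1).
\end{proof}

\section{The linear case}

The equations in the next lemma are those of a linear two-server private information retrieval scheme; cf.~\cite{GKST}. A bound of similar shape for restricted matching vector families is proved in~\cite{Sa}.

\begin{lemm}\label{tensor}
Let $V$ be a vector space over $\FF_p$ of dimension at most $d$. Suppose that elements $t_j\in G$, functionals $v_j\in V^*$, and maps $a_j:G\to V$, where $j\in J$, satisfy
$$\Delta_{t_i}(v_i\circ a_j)=\delta_{ij}\quad\text{identically on }G.$$
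Then $|J|\leq 2sd^sn^{1/s}$ for every integer $s\geq 1$.
\end{lemm}

\begin{proof}
Put $z=\lfloor|J|/(sd^{s-1})\rfloor$; we may assume $z\geq 1$. We remove from $J$ disjoint sets $I_s,I_{s-1},\ldots,I_1$, in this order. The set $I_r$ is the union of $z$ \emph{parts}, removed one after another. Each part is chosen so that its tensors $v_i^{\otimes(r-1)}$ form a basis for the span of these tensors over all indices not yet removed. A part has at most $d^{s-1}$ elements, so there are enough indices. Note that $|I_1|=z$.

Let $\mathcal F_r$ be the span of the maps $a_{j_1}\otimes\dots\otimes a_{j_r}:G\to V^{\otimes r}$ with $j_1\in I_1,\ldots,j_r\in I_r$, and let $\mathcal F_0$ consist of the constants. For $S\subseteq J$, let $\rho_r(S)$ be the rank of the linear map
$$\mathcal F_r\to(\FF_p^G)^S,\qquad\Phi\mapsto(v_i^{\otimes r}\circ\Phi)_{i\in S}.$$
Take arbitrary $\Phi_j\in\mathcal F_{r-1}$, $j\in I_r$, and put $\Phi=\sum_j\Phi_j\otimes a_j$. For $i\in I_r$ all functions $v_i^{\otimes(r-1)}\circ\Phi_j$ are $t_i$-periodic, because $i\notin I_1\cup\dots\cup I_{r-1}$. Therefore
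$$\Delta_{t_i}(v_i^{\otimes r}\circ\Phi)=v_i^{\otimes(r-1)}\circ\Phi_i.$$
It follows that $\rho_r(I_r)\geq\sum_{i\in I_r}\rho_{r-1}(\{i\})$. In particular, $\rho_1(I_1)\geq z$. If $r\geq2$ and $S$ is a part of $I_r$, then
$$\sum_{i\in S}\rho_{r-1}(\{i\})\geq\rho_{r-1}(S)\geq\rho_{r-1}(I_{r-1}),$$
since the tensors of $S$ span those of $I_{r-1}$. Thus $z^s\leq\rho_s(I_s)\leq\dim\mathcal F_s\leq nd^s$, and $|J|<sd^{s-1}(z+1)\leq 2sd^sn^{1/s}$.
\end{proof}

\begin{lemm}\label{linear}
Let the exponent of $G$ divide $q$, a power of $p$. If the group $H$ of a system acts on $G/Z(H)$ by translations, then $|J|\leq 2s(m+1)^{qs}n^{1/s}$ for every $s\geq1$.
\end{lemm}

\begin{proof}
Put $T=Z(H)$ and write $F_j(x)=x+F_j(0)+f_j(x)$ with $f_j:G\to T$. Each $X_j$ lies in one coset of $T$. By Lemma~\ref{basic}(3), $X_j=t_j+R_j$ with $R_j\leq T$. Hence $\Delta_{t_i}f_j$ takes all its values in $R_i$ exactly when $i\neq j$.

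The $\ZZ G$-module generated by the function $\Delta_{t_j}f_j:G\to T/R_j$ is a nontrivial $p$-group. So it contains a $G$-invariant element of order $p$, that is, a constant. Replace $f_j$ by the corresponding $\ZZ G$-multiple. Choose a homomorphism $u_j:T\to\ZZ/q\ZZ$ that vanishes on $R_j$ and takes this constant to $q/p$. Then $\Delta_{t_i}(u_i\circ f_j)=(q/p)\delta_{ij}$.

For $y\in\ZZ/q\ZZ$ let $\theta(y)=\binom{y}{q/p}\bmod p$. By Lucas' theorem this is the leading $p$-ary digit of $y$, so $\theta(y+q/p)=\theta(y)+1$. Each $v_i=\theta\circ u_i$ is the reduction modulo $p$ of an integer-valued polynomial of degree at most $q/p$ in at most $m$ integer coordinates on $T$. Hence the $v_i$ span a space $V^*$ of dimension at most $(m+1)^q$. Let $a_j(x)\in V$ be evaluation at $f_j(x)$, and apply Lemma~\ref{tensor}.
\end{proof}

\section{The center of a stable system}

In this section $n$ is large in terms of $\eta$. We consider an $\eta$-stable system with group $H$ and center $T$.

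\begin{lemm}\label{large}
We have $p<4^{4/\eta}$.
\end{lemm}

\begin{proof}
Assume the contrary. Then $p^{-\eta}\leq1/4$ and $4^m\leq n^{\eta/4}$. Let $0\neq\tau\in T$ and let $L$ be a maximal subgroup of $G$. By (S2), at least half of the indices satisfy both $\tau\notin R_j$ and $X_j\not\subseteq L$. By Lemma~\ref{hit}, some set $I$ of $O(\log n)$ indices contains such an index for every pair $(\tau,L)$.

Let $M$ be the group of all $f:G\to T$ such that $\Delta_\delta f$ takes values in $R_j$ whenever $j\in I$ and $\delta\in X_j$. It is closed under translations of the argument. We claim that if $f\in M$ takes values in a subgroup $W$, then every product of $\ell(W)$ operators $\Delta_g$ kills $f$. This is clear for $W=0$. Otherwise the sets $X_j$ with $j\in I$ and $W\not\leq R_j$ generate $G$. For $\delta$ in such a set, $\Delta_\delta f\in M$ takes values in $W\cap R_j<W$. Every $\Delta_g$ is a $\ZZ G$-combination of these $\Delta_\delta$, so the claim follows by induction.

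Thus $f\in M$ is determined by its values at the sums of fewer than $m$ elements of a fixed generating set of size at most $m$. Hence $\ell(M)\leq m4^m$.

Drop $I$. We have $T\neq G$, since otherwise $H=G$ and $J=\varnothing$. Choose $h\notin T$ central modulo $T$. By Lemma~\ref{basic}(3), for $F$ in the new group the map $[F,h]$ has the form $x\mapsto x+f(x)$ with $f\in M$. By Lemma~\ref{index}(2) we can make $h$ central at total cost $O(\log n)+m4^m\leq n^{\eta/2}$. This contradicts (S3).
\end{proof}

\begin{lemm}\label{popular}
Let $\alpha=\eta^3/10$. Every element of $G\setminus T$ lies in $R_j+T$ for fewer than $n^{-\alpha}|J|$ indices $j$.
\end{lemm}

\begin{proof}
Otherwise there is $J_1\subseteq J$ with $|J_1|\geq n^{-\alpha}|J|$ such that $Y=\bigcap_{j\in J_1}(R_j+T)$ is larger than $T$. Put $W_0=T\cap R(J_1)$. By (S2), $|W_0|\leq n^{\alpha/\eta}$. Choose $I\subseteq J_1$ with $|I|\leq2m$ that gives the same two intersections $Y$ and $W_0$.

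We construct a chain $W_0>W_1>\dots>0$ with factors of order $p$. Given $W_i\neq0$, at least $(1-2^{-\eta})|J|$ indices satisfy $W_i\not\leq R_j$. The group $W_i$ has fewer than $|W_0|$ maximal subgroups. So one of them, $W_{i+1}$, contains $W_i\cap R_j$ for at least $(1-2^{-\eta})n^{-\alpha/\eta}|J|$ indices. By (S2), their sets generate a subgroup $L_i$ of index $O(n^{\eta/10})$. Choose a set $I_i$ of at most $m$ of these indices with $L(I_i)=L_i$.

Drop $I$ and all $I_i$, and let $H'$ be the new group. Let $M_i$ be the set of $f:G\to W_i$ for which $x\mapsto x+f(x)$ belongs to $H'$. Such functions are constant on cosets of $T$, so $M_i$ is a group under addition. By Lemma~\ref{basic}(3), every $f\in M_i$ is constant modulo $W_{i+1}$ on each coset of $L_i$. Hence $[M_i:M_{i+1}]\leq p^{[G:L_i]}$, and $\ell(M_0)=O(mn^{\eta/10})$.

Since $Y$ is an $H'$-subgroup, some $h\in Y\setminus T$ is central modulo $T$ for $H'$. Let $F\in H'$ and write $[F,h](x)=x+f(x)$, where $f(x)\in T$. For $j\in I$ write $h=r+\tau$ with $r\in R_j$ and $\tau\in T$. Then
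$$F^{-1}(F(x)+h)=F^{-1}(F(x)+r)+\tau\in x+R_j+\tau=x+h+R_j.$$
So $f(x)\in R_j$ for all $j\in I$, and $f\in M_0$. By Lemma~\ref{index}(2) we can make $h$ central at total cost $O(m^2+mn^{\eta/10})$, contrary to (S3).
\end{proof}

\section{Systems of small width}

In this section and in Proposition~\ref{towidth}, the prime $p$ and its power $q$ are fixed, and the exponent of $G$ divides $q$.

\begin{prop}\label{width}
For every $\eta\in(0,1)$ there is $\gamma>0$ such that, for large $n$, every system of width at most $n^\gamma$ has size less than $n^{2\eta}$.
\end{prop}

\begin{proof}
Let $C$ be the constant of Lemma~\ref{pfr}. Put
$$\alpha=\frac{\eta^3}{10},\quad s=\Big\lceil\frac3\alpha\Big\rceil,\quad\nu=\frac{\eta}{10s},\quad\beta=\frac{\nu}{2C},\quad\gamma=\frac{\eta}{10(2^{1/\beta}+1)}.$$
Suppose the statement fails. By Lemma~\ref{stab} there is an $\eta$-stable system of width at most $n^\gamma$. Let $T$ be its center and $A$ the subgroup from the definition of width. Replacing $A$ by $A+T$, we may assume that $T\leq A$, with the bound $w=n^\gamma+m$ in place of $n^\gamma$. Each $X_j$ lies in one coset of $A$, so $R_j\leq A$. We regard the elements of $B=G/A$ as cosets.

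We shall show that, after few indices are dropped, the group induced on $G/T$ is small. Lemma~\ref{linear} will then give a contradiction.

\medskip
\noindent\textbf{Step 1: a sample of indices.}
Put $k=\lfloor n^\nu\rfloor$ and choose $j_1,\ldots,j_k\in J$ uniformly and independently. We claim that with positive probability:

(a) every $h\notin T$ lies in $R_{j_a}+T$ for fewer than $s$ values of $a$;

(b) every subgroup of index at least $n^{\alpha/\eta}$ contains $X_{j_a}$ for fewer than $sm$ values of $a$.

\noindent For a fixed $h$ or a fixed subgroup, and a fixed $a$, the event in question has probability at most $n^{-\alpha}$, by Lemma~\ref{popular} and (S2). Since $kn^{-\alpha}\leq n^{-\alpha/2}$, the probability of failure is at most
$$n\cdot n^{-\alpha s/2}+n^m\cdot n^{-\alpha sm/2}<1.$$
Fix a sample satisfying (a) and (b). Let $t_a\in B$ be the coset containing $X_{j_a}$, and put $\Sigma=\{t_1,\ldots,t_k\}$.

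\medskip
\noindent\textbf{Step 2: a bounded sumset of $\Sigma$ is large.}
Since $|B|\leq n$, there is $r=2^i\leq2^{1/\beta}$ such that $Y=r\Sigma$ satisfies $|Y+Y|\leq n^\beta|Y|$. By Lemma~\ref{pfr}, $Y$ is covered by $(2n^\beta)^C=O(n^{\nu/2})$ cosets of a subgroup $W$ with $|W|\leq|Y|$. The set $\Sigma$ lies in a translate of $Y$. So some coset of $W$ contains $t_a$ for at least $sm$ values of $a$. This coset generates a subgroup of $B$ of order at most $q|Y|$. By (b),
$$|Y|\geq|B|/(qn^{\alpha/\eta}).$$
By Lemma~\ref{hit}, there is $D\subseteq B$ with $D+Y=B$ and $|D|=O(n^{\eta/10}\log n)$.

\medskip
\noindent\textbf{Step 3: a propagation rule.}
Drop the sampled indices. Let $H'$ be the new group and $K$ the kernel of its action on $B$, so that $H'=GK$. Say that $F\in K$ is \emph{trivial at} $b\in B$ if it stabilizes every coset of $T$ inside $b$. Such elements form a subgroup of index at most $p^w$ in $K$.

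Let $Q_a$ be the group of all $F\in K$ that stabilize every coset of $R_{j_a}+T$ inside $t_a$. It contains the pointwise stabilizer $Q$ of $A$. Indeed, if $F\in Q$ and $y\in t_a$, then $y-X_{j_a}\subseteq A$. Hence
$$y-X_{j_a}=F(y-X_{j_a})=F(y)-X_{j_a},$$
and $F(y)-y\in R_{j_a}$.

Since $[K:Q]\leq p^w$, the intersection of all $Q_a$ is the intersection of at most $w$ of them. Let $E\subseteq B$ consist of $0$ and the corresponding $t_a$. If $F$ is trivial on $E$, then $F$ lies in every $Q_a$. Conjugating by translations and using (a), we obtain the following rule.

\smallskip
$(*)$ \emph{If $F\in K$ is trivial on $b-t_a+E$ for $s$ different values of $a$, then $F$ is trivial at $b$.}

\medskip
\noindent\textbf{Step 4: conclusion.}
Let $\Sigma_0$ be the set of all sums of the $t_a$ that involve fewer than $s$ different values of $a$, including the empty sum. Then $|\Sigma_0|\leq(qk)^s=O(n^{\eta/10})$. Put $\Lambda=D+\Sigma_0+rE$, and let $F\in K$ be trivial on $\Lambda$.

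We prove by induction on $i=0,\ldots,r$ that $F$ is trivial on $D+i\Sigma+(r-i)E$. Take $b=d+t_{a_1}+\dots+t_{a_i}+y$ with $d\in D$ and $y\in(r-i)E$. If there are fewer than $s$ different values among $a_1,\ldots,a_i$, then $b\in\Lambda$. Otherwise, for each of these values $a$,
$$b-t_a+E\subseteq D+(i-1)\Sigma+(r-i+1)E,$$
and $(*)$ applies. For $i=r$ we see that $F$ is trivial on all of $B$.

So the kernel $K_T$ of the action of $H'$ on $G/T$ has index at most $p^{w|\Lambda|}$ in $K$. By the choice of $\gamma$,
$$w|\Lambda|\leq|D|\,|\Sigma_0|\,(w+1)^{r+1}=O(n^{3\eta/10}\log n).$$
Apply Lemma~\ref{index}(1) to the subgroup $GK_T$. We get a system of size at least $n^\eta/3$ whose group centralizes $T$ and acts on $G/T$ by translations. This contradicts Lemma~\ref{linear}, applied with $\lceil2/\eta\rceil$ in place of $s$.
\end{proof}

\section{Proof of Theorem~\ref{helly}}

It remains to pass from an arbitrary system to one of small width. The last paragraph of the following proof uses distinguishing sets in the manner of Babai~\cite{Ba81}.

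\begin{prop}\label{towidth}
Let $\eta,\gamma\in(0,1)$ and let $n$ be large. If there is an $\eta$-stable system over $G$, then there is a system of size at least $n^\eta/7$ and width at most $n^{3\gamma}$ over a section of $G$.
\end{prop}

\begin{proof}
Throughout, $J$ and $X_j$ refer to the given stable system, and $\mathbb E$ is the average over $j\in J$. We make a sequence of reductions of total cost $m^{O(\log m)}=n^{o(1)}$. By (S3), at each moment $(1-o(1))|J|$ indices are present and unchanged.

We maintain subgroups $A\leq T$ of $G$, preserved by the current group, such that all elements of $T$ are central modulo $A$ and
\begin{equation}\label{defect}
\mathbb E\log_p\frac{|X_j+A|}{|X_j|}\leq\gamma\,\ell(A).
\end{equation}
Initially $A=T=0$. We show how to enlarge $T$ whenever $T\neq G$.

First replace $A$ by a maximal subgroup between $A$ and $T$ that satisfies~\eqref{defect}. The other requirements remain true. Let $W=A'/A$ be a nontrivial subgroup of $T/A$. By maximality,
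$$\mathbb E\log_p\frac{|X_j+A'|}{|X_j+A|}>\gamma\,\ell(W).$$
Each term lies in $[0,\ell(W)]$. So at least $\gamma|J|/2$ terms are at least $\gamma\ell(W)/2$, and at least $\gamma|J|/4$ of these belong to unchanged indices. Call the latter indices \emph{good for $W$}.

Let $U_j$ be the radical of the image of $X_j$ in $G/A$. If $j$ is unchanged, then Lemma~\ref{basic}(3) in $G/A$ gives $|X_j+A'|/|X_j+A|=[W:W\cap U_j]$. So for every good $j$,
$$\ell(W\cap U_j)\leq(1-\gamma/2)\,\ell(W).$$
By (S2), the sets of the good indices generate a subgroup of index at most $c_0=(4/\gamma)^{1/\eta}$. Choose at most $m$ pairs $(j,\delta)$, with $j$ good for $W$ and $\delta\in X_j$, whose elements $\delta$ generate this subgroup. Declare the corresponding groups $W\cap U_j$ to be the children of $W$. Starting from $T/A$ and stopping at trivial groups, we obtain a tree of depth $O(\log m)$ with $m^{O(\log m)}$ nodes.

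For a node $W$, let $M(W)$ be the group of all $f:G/A\to W$ such that $\Delta_\delta f$ takes values in $U_j$ for all pairs $(j,\delta)$ chosen in the tree. Taking the differences $\Delta_\delta f$ for the pairs chosen at $W$ maps $M(W)$ to the product of the groups $M(W')$ over the children $W'$ of $W$. The kernel has order at most $|W|^{c_0}$. Hence $\ell(M(T/A))\leq m^{O(\log m)}$.

Drop all indices used in the tree, and choose $h\notin T$ central modulo $T$. By Lemma~\ref{basic}(3), each $[F,h]$ with $F$ in the new group acts on $G/A$ as $x\mapsto x+f(x)$ with $f\in M(T/A)$. By Lemma~\ref{index}(2), a reduction of cost $m^{O(\log m)}$ makes $h$ central modulo $A$. Now replace $T$ by $T+\langle h\rangle$.

After at most $m$ rounds we have $T=G$, so the current group acts on $G/A$ by translations. By~\eqref{defect} and Markov's inequality, there is a set $J_1$ of at least $|J|/3$ unchanged indices with $|X_j|\geq n^{-2\gamma}|X_j+A|$. Each of these $X_j$ lies in one coset of $A$. Pass to the section defined by $J_1$; its size is at least $n^\eta/7$. Let $I\subseteq J_1$ be the set dropped in this construction, so that $|I|\leq2m$ and $R=R(I)=R(J_1)\leq A$.

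Let $i\in I$, and let $v,v'\in A$ with $v-v'\notin R_i$. By Lemma~\ref{twins}, the set $(v+X_i)\setminus(v'+X_i)$ has density at least $n^{-2\gamma}/(qm)$ in the coset $X_i+A$. By Lemma~\ref{hit}, some set $S_i$ of $O(n^{2\gamma}\log^2n)$ points meets all these sets. A permutation that preserves $X_i$, stabilizes $A$, and fixes $S_i$ pointwise must therefore act trivially on $A/R_i$. So the action on $A/R$ of an element that stabilizes $A$ and preserves all $X_i$, $i\in I$, is determined by the images of $O(n^{2\gamma}\log^3n)$ points. Hence the section has width $O(n^{2\gamma}\log^4n)\leq n^{3\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{helly}]
We may assume that $\eps<1$, that $n$ is large in terms of $e$ and $\eps$, that $r\geq2$, and that no $K_j$ can be omitted from the intersection. Choose $F_j\in\bigcap_{i\neq j}K_i\setminus K_j$. Since $K_j$ is $2$-closed, it has a basic set that $F_j$ does not preserve. This gives a system of size $r$.

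Put $\eta=\eps/6$ and suppose that $r\geq n^{6\eta}$. Lemma~\ref{stab} gives a $3\eta$-stable system. By Lemma~\ref{large}, there are only boundedly many possibilities for $p$ and $q=p^e$. Let $\gamma$ be given by Proposition~\ref{width} for $\eta$. Proposition~\ref{towidth}, applied with $3\eta$ and $\gamma/3$, yields a system of width at most $n^\gamma$ and size at least $n^{3\eta}/7\geq n^{2\eta}$. This contradicts Proposition~\ref{width}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Now $|G|=n=p^m$. A \emph{coloring} of a set $U$ is a function on $U\times U$. Isomorphisms and automorphism groups of colorings on at most $n$ points can be computed in time $\exp((\log n)^{O(1)})$ by Babai's algorithm~\cite{Ba16}. Sylow subgroups of permutation groups can be computed in polynomial time~\cite{Ka}. We also use the standard polynomial-time algorithms from~\cite{Se}.

The Sylow $p$-subgroup of $\sym(p^k)$ is the automorphism group of a lexicographic product of directed $p$-cycles. So the permutations that preserve all orbits on pairs of a transitive $p$-group form a $p$-group.

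\begin{lemm}\label{cyclic}
Let $K$ be a transitive $p$-group of degree at most $n$ that induces a cyclic group on a system of blocks of size at most $b$. Put $\mu=p^{2b/p}$. In time $(n\mu)^{O(m)}$ one can list regular abelian subgroups of $K$ so that every conjugacy class of them is represented.
\end{lemm}

\begin{proof}
Let $N$ be the kernel of the action on blocks and $gN$ a generator of $K/N$. An element $x\in gN$ is transitive on blocks, so $C_N(x)$ acts faithfully on one block. Hence $|C_N(x)|\leq\mu$, and $gN$ consists of at most $\mu$ classes under conjugation by $N$.

We find these classes by the usual lifting method~\cite{FN}. Take a series $N=N_0>N_1>\dots>1$ of normal subgroups of $K$ with factors of order $p$. Suppose we know class representatives $x$ modulo $N_i$, together with the groups $C_x=\{y\in N:[x,y]\in N_i\}$. The map $y\mapsto[x,y]$ is a homomorphism from $C_x$ to the central factor $N_i/N_{i+1}$. If it is nontrivial, then the $p$ lifts of $x$ modulo $N_{i+1}$ are conjugate; we keep $x$ and replace $C_x$ by the kernel. Otherwise the lifts are pairwise non-conjugate, and we keep all of them. The list never has more than $\mu$ members.

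Every regular abelian subgroup meets $gN$. So it is conjugate to a subgroup of $C_K(x)=\langle x\rangle C_N(x)$ for some listed $x$. This group has order at most $n\mu$, and we try all $m$-tuples of its elements as generators.
\end{proof}

A \emph{form} of a coloring $\kappa$ of $U$ is a pair $(G',c)$, where $G'\leq G$ and $c$ is a function on $G'$, such that
$$\kappa(\varphi(x),\varphi(y))=c(y-x)\qquad(x,y\in G')$$
for some bijection $\varphi:G'\to U$.

Compute a Sylow $p$-subgroup $P$ of $\aut(\Gamma)$. If it is intransitive, then $b_G(\Gamma)=0$. Otherwise color the pairs of vertices by their $P$-orbits. Each form of this coloring gives a Cayley representation of $\Gamma$ over $G$. By Sylow's theorem, every connection set $S$ with $\cay(G,S)\cong\Gamma$ arises in this way. Equivalence of connection sets can be tested by trying the at most $n^m$ automorphisms of $G$. So both statements of the theorem follow once we list all forms in time $\exp(O(n^{4\eps}))$, for arbitrary $\eps\in(0,1)$.

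Let $b$ be the least power of $p$ with $b\geq n^\eps$. Choose block systems $\mathcal B_0,\ldots,\mathcal B_d$ of $P$, where $d\leq1/\eps+1$, such that $\mathcal B_0$ has one block, $\mathcal B_d$ consists of points, and each block of $\mathcal B_i$ is a union of at most $b$ blocks of $\mathcal B_{i+1}$. A \emph{task of level $i$} is a triple $(U,\pi,\kappa)$ such that:

$(1)$ $U$ is a union of blocks of $\mathcal B_i$;

$(2)$ $\pi$ maps $U$ onto an abelian $p$-group $B$, and its fibers are these blocks;

$(3)$ $\kappa$ is a coloring of $U$, and $\kappa(x,y)$ determines both the $P$-orbit of $(x,y)$ and $\pi(y)-\pi(x)$.

\noindent The aim of a task is to list the forms of $\kappa$. Our problem is a task of level $0$ with $B=0$. If $\varphi$ realizes a form, we may translate it so that $\pi\varphi(0)=0$, and then $\lambda=\pi\varphi$ is a homomorphism. At level $d$ the map $\pi$ is a bijection, so it suffices to try all $G'\leq G$ and all isomorphisms $\lambda:G'\to B$. A task of level $i<d$ is solved in three steps.

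\medskip
\noindent\textbf{Step 1: selecting few directions.}
For $J\subseteq B$ define a coloring $\kappa_J$ as follows. If $\pi(y)-\pi(x)\in\langle t\rangle$ for some $t\in J\cup\{0\}$, put $\kappa_J(x,y)=\kappa(x,y)$. Otherwise put $\kappa_J(x,y)=\pi(y)-\pi(x)$. The group $\aut(\kappa_\varnothing)$ is a $p$-group, because it acts on $B$ by translations and the stabilizer of a block induces a $p$-group on that block. Moreover, $\aut(\kappa_J)=\bigcap_{t\in J}\aut(\kappa_{\{t\}})$ for $J\neq\varnothing$.

Starting with $J=B$, remove elements one at a time to obtain an inclusion-minimal $J$ with $\aut(\kappa_J)=\aut(\kappa)$. If $\kappa$ has a form, then Theorem~\ref{helly} with $\eps^2$ in place of $\eps$ gives $|J|\leq k$, where $k=O(n^{\eps^2})$. So if $|J|>k$, we return the empty list.

\medskip
\noindent\textbf{Step 2: solving in each direction.}
For each $t\in J\cup\{0\}$ we list the forms of the restriction of $\kappa$ to $U_t=\pi^{-1}(\langle t\rangle)$. Let $K$ be the $p$-group induced by its automorphism group on the blocks of $\mathcal B_{i+1}$ inside $U_t$. If $K$ is intransitive, there are no forms. Otherwise $K$ induces a cyclic group on the fibers of $\pi$, and Lemma~\ref{cyclic} lists $\exp(O(n^\eps\log^2n))$ regular abelian subgroups $B'$ of $K$.

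For each $B'$, identify these blocks with the elements of $B'$ through its regular action. This gives a map $\pi':U_t\to B'$. Refine the color of each pair $(x,y)$ by $\pi'(y)-\pi'(x)$, solve the resulting task of level $i+1$, and forget the refinement.

Every form on $U_t$ is found. Indeed, its translations induce a regular abelian subgroup of $K$. After composing $\varphi$ with an automorphism of the restricted coloring, this subgroup is one of the listed $B'$. The translations then preserve the refined coloring.

\medskip
\noindent\textbf{Step 3: assembling.}
Run through all $G'\leq G$, all homomorphisms $\lambda:G'\to B$, and all choices of forms $(\lambda^{-1}(\langle t\rangle),c_t)$ on $U_t$, one for each $t\in J\cup\{0\}$. If the $c_t$ agree on overlaps, extend them to a function $c^*$ on $G'$ by putting $c^*(x)=\lambda(x)$ elsewhere. Look for an isomorphism $\psi$ from the coloring $(x,y)\mapsto c^*(y-x)$ to $\kappa_J$. If there is one, and $\kappa(\psi(x),\psi(y))$ depends only on $y-x$, output the resulting form.

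Every form $(G',c)$ of $\kappa$ is output. Let $\varphi$ realize it, with $\lambda=\pi\varphi$ a homomorphism. The restrictions of $c$ to the groups $\lambda^{-1}(\langle t\rangle)$ are forms on the sets $U_t$. For this choice $\varphi$ is an isomorphism of the kind sought. Any other one, $\psi$, differs from $\varphi$ by an element of $\aut(\kappa_J)=\aut(\kappa)$, and so gives the same form.

\medskip
Let $\Theta_i$ be the logarithm of the largest running time, output included, of a task of level $i$. Then $\Theta_d=O(\log^2n)$, and
$$\Theta_i\leq(k+1)\bigl(\Theta_{i+1}+O(n^\eps\log^2n)\bigr)+(\log n)^{O(1)}.$$
Since $d\leq1/\eps+1$, we have $(k+1)^d=O(n^{2\eps})$. Therefore $\Theta_0=O(n^{4\eps})$, as required. \qed

\end{document}
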